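# Homological infiniteness of Torelli groups by a dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of Akita's theorem that Torelli groups of large genus have infinite-dimensional rational homology. The group $\mathrm{Sp}(2g,\mathbb Z)$ contains the fundamental group of a closed aspherical manifold of dimension $g^2$, whereas the dimension of Teichmüller space is linear in $g$. One corner of one spectral sequence turns this inequality into the theorem. A short supplement covers every genus $g\ge2$, with any number of marked points and disks.

## 1. Introduction

Let $\Sigma_g$ be a closed oriented surface of genus $g\ge 2$. Let $\mathcal M_{g,r}^n$ be its mapping class group relative to $n$ marked points and $r$ embedded disks, all fixed pointwise. The Torelli group $\mathcal I_{g,r}^n$ is the kernel of the action of $\mathcal M_{g,r}^n$ on $H_1(\Sigma_g;\mathbb Z)$. We omit $n$ or $r$ when it is zero. Homology has coefficients in $\mathbb Q$ unless others are shown.

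### Previous results

The main theorem of Akita's 1997 preprint [1] is the following.

> For each $n\geq 0$, the space $H_*(\mathcal I_g^n)$ is infinite dimensional if $g$ is sufficiently large compared with $n$. For $n=0,1$ this holds for all $g\ge7$.

Akita shows that otherwise the Euler characteristic of $\mathcal I_g^n$ would not be an integer. His proof uses:

- the Harer–Zagier formula for the Euler characteristic of moduli space [12];
- Harder's formula for that of $\mathrm{Sp}(2g,\mathbb Z)$ [10];
- the finiteness theorems of Borel–Serre and Harvey;
- estimates and numerical calculations for products of zeta values.

In low genus, infinite-dimensional homology was found by Mess and Johnson–Millson [14] and by Hain [9]. For all $g\geq 2$, Bestvina, Bux and Margalit [2] proved that $\mathcal I_g$ has cohomological dimension $3g-5$ and that $H_{3g-5}(\mathcal I_g;\mathbb Z)$ is infinitely generated. Their proof gives infinite rank, as explained in [6]. Gaifullin [6] extended this to all degrees from $2g-3$ to $3g-5$. These results locate the infinite-dimensional homology, but they need the complex of cycles, its contractibility, and an analysis of its cell stabilizers. In the opposite direction, Gaifullin [8] recently proved that $H_k(\mathcal I_g;\mathbb Z)$ is finitely generated for $k\le g-2$.

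### What is new

Our contribution is a short proof of the following statement from textbook facts.

**Theorem A.** *If $g^2>6g-6+2n$, then $H_*(\mathcal I_g^n)$ is infinite dimensional.*

For each $n$ the inequality holds for all large $g$. It holds for $g\ge5$ when $n=0$, and for $g\ge6$ when $n=1$. So Theorem A contains Akita's theorem in full.

The complete proof is Section 2. It uses none of the four ingredients listed above, and no complex of curves or cycles. About mapping class groups it needs only three classical facts, all of which Akita also uses (see [4, Chapters 4, 6, 10 and 12]).

- **(F1)** The homomorphism $\mathcal M_g^n\to \mathrm{Sp}(2g,\mathbb Z)$ is surjective.
- **(F2)** Its kernel $\mathcal I_g^n$ is torsion-free.
- **(F3)** The group $\mathcal M_g^n$ acts properly discontinuously on Teichmüller space $\mathcal T_g^n\cong\mathbb R^{6g-6+2n}$.

The other tools are the Hochschild–Serre spectral sequence and Poincaré duality with local coefficients [3, VII.6 and VIII.10].

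Section 3 is not needed for Akita's theorem. It uses Harer's dimension bound in place of (F3) to remove all restrictions.

**Theorem B.** *Let $g\ge2$.*

1. *The highest nonzero rational homology group of $\mathcal I_g$ contains no nonzero finite-dimensional $\mathrm{Sp}(2g,\mathbb Z)$-invariant subspace.*
2. *For all $n,r\ge0$, some $H_k(\mathcal I_{g,r}^n)$ is infinite dimensional.*

I have not found part (1) in the literature. Part (2) can also be deduced from [2], so there only the proof is new.

Reading off the top corner of a spectral sequence is a standard device. It underlies additivity theorems for cohomological dimension, such as Fel'dman's [5, Theorem 2.4]. That theorem would show that $\mathcal I_g$ is not of type $\mathrm{FP}$ over $\mathbb Q$, which does not by itself imply that its homology is infinite dimensional. To reach the homology, we restrict to a unipotent subgroup of $\mathrm{Sp}(2g,\mathbb Z)$ and take as coefficients the dual of the top homology of the Torelli group itself.

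## 2. Proof of Theorem A

**Lemma 1.** *Let $1\to N\to G\to U\to1$ be an exact sequence of groups, where $U$ is the fundamental group of a closed orientable aspherical $h$-manifold. Suppose that $H_q(N)=0$ for $q>d$, and that $W\subseteq H_d(N)$ is a nonzero finite-dimensional $U$-invariant subspace. Then*
$$H_{h+d}(G;W^*)\neq0,$$
*where $G$ acts on the dual space $W^*$ through $U$.*

*Proof.* Since $N$ acts trivially on $W^*$ and $\dim W<\infty$, there are isomorphisms of $U$-modules
$$H_q(N;W^*)\cong H_q(N)\otimes W^*\cong\operatorname{Hom}(W,H_q(N)).$$
The Hochschild–Serre spectral sequence therefore reads
$$E^2_{p,q}=H_p\bigl(U;\operatorname{Hom}(W,H_q(N))\bigr)\ \Longrightarrow\ H_{p+q}(G;W^*).$$
Its terms vanish if $p>h$ or $q>d$. So no nonzero differential enters or leaves the corner $(h,d)$, and $H_{h+d}(G;W^*)\cong E^2_{h,d}$. By Poincaré duality,
$$E^2_{h,d}\cong H^0\bigl(U;\operatorname{Hom}(W,H_d(N))\bigr)=\operatorname{Hom}_U(W,H_d(N)).$$
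The inclusion of $W$ is a nonzero element of this space. ∎

The next lemma is standard: the subgroup is a maximal unipotent subgroup. We include the verification.

**Lemma 2.** *The group $\mathrm{Sp}(2g,\mathbb Z)$ has a torsion-free subgroup $U$ that is the fundamental group of a closed orientable aspherical manifold of dimension $g^2$.*

*Proof.* For real $g\times g$ matrices $S$ and $A$, with $S$ symmetric and $A$ upper unitriangular, put
$$u(S,A)=\begin{pmatrix}I&S\\0&I\end{pmatrix}\begin{pmatrix}A&0\\0&(A^{t})^{-1}\end{pmatrix}\in \mathrm{Sp}(2g,\mathbb R).$$
We have $u(T,B)\,u(S,A)=u(T+BSB^{t},\,BA)$. These matrices form a Lie group $U_{\mathbb R}$, diffeomorphic to Euclidean space of dimension
$$\tfrac12g(g+1)+\tfrac12g(g-1)=g^2.$$
Let $U$ be the discrete subgroup where $S$ and $A$ are integral. It is torsion-free because its elements are unipotent. The quotient $U\backslash U_{\mathbb R}$ is an aspherical manifold with fundamental group $U$. It is orientable because a left-invariant volume form descends to it.

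To see that it is compact, take any $u(S,A)$. By integral row operations, left multiplication by some $u(0,B)\in U$ puts all entries of $A$ in $[0,1]$. Left multiplication by some $u(T,I)\in U$ then puts all entries of $S$ in $[0,1]$ without changing $A$. So every orbit meets a fixed compact cube. ∎

*Proof of Theorem A.* Let $G\subseteq\mathcal M_g^n$ be the preimage of $U$. By (F1) we have an exact sequence
$$1\longrightarrow\mathcal I_g^n\longrightarrow G\longrightarrow U\longrightarrow1 .$$
The outer groups are torsion-free by (F2) and Lemma 2, so $G$ is torsion-free. By (F3), the quotients $\mathcal T_g^n/G$ and $\mathcal T_g^n/\mathcal I_g^n$ are aspherical manifolds of dimension $6g-6+2n$. Hence $G$ and $\mathcal I_g^n$ have no homology above that degree, with any coefficients.

In particular, there is a largest $d\ge0$ such that $W=H_d(\mathcal I_g^n)$ is nonzero. If $W$ were finite dimensional, Lemma 1 would give $H_{g^2+d}(G;W^*)\ne0$. This would force
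$$g^2\le g^2+d\le 6g-6+2n,$$
contrary to the hypothesis. So $W$ is infinite dimensional. ∎

## 3. Every genus, marked points and disks

We use Harer's theorem [11, Theorem 4.1]: *for $g\ge2$, the group $\mathcal M_g$ has a finite-index subgroup of cohomological dimension $4g-5$.*

*Proof of Theorem B(1).* Let $G\subseteq \mathcal M_g$ and $d$ be as in the proof of Theorem A, with $n=0$. By Harer's theorem, $G$ has a finite-index subgroup $G_0$ of cohomological dimension at most $4g-5$. For every $\mathbb QG$-module $M$, the transfer shows that $H_i(G_0;M)\to H_i(G;M)$ is onto. Thus $H_i(G;M)=0$ for $i>4g-5$. On the other hand,
$$g^2-(4g-5)=(g-2)^2+1>0.$$
By Lemma 1, no nonzero finite-dimensional subspace of $H_d(\mathcal I_g)$ is invariant even under the subgroup $U$. ∎

Adding points and disks is routine. Call a representation *unipotent* if it has a finite filtration by subrepresentations with trivial action on the successive quotients.

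**Lemma 3.** *Let $1\to F\to \Gamma\to Q\to1$ be exact, with each $H_j(F)$ a finite-dimensional unipotent representation of $Q$. If some $H_k(Q)$ is infinite dimensional, then so is some $H_k(\Gamma)$.*

*Proof.* Take the least $k$ with $\dim H_k(Q)=\infty$. By induction along the filtration of $H_j(F)$, the Hochschild–Serre term $E^2_{i,j}=H_i(Q;H_j(F))$ is finite dimensional for $i<k$. The finitely many differentials leaving position $(k,0)$ therefore have finite rank. So $E^\infty_{k,0}$ has finite codimension in $E^2_{k,0}=H_k(Q)$. It is thus an infinite-dimensional quotient of $H_k(\Gamma)$. ∎

*Proof of Theorem B(2).* The case $n=r=0$ follows from part (1). Let $P$ be the set of $n$ marked points. The Birman and capping sequences [4, §4.2 and §3.6] have kernels that act trivially on $H_1(\Sigma_g;\mathbb Z)$. They therefore restrict to exact sequences
$$1\to\pi_1(\Sigma_g\setminus P)\to\mathcal I_g^{n+1}\to\mathcal I_g^n\to1,$$
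$$1\to\mathbb Z^r\to\mathcal I_{g,r}^n\to\mathcal I_g^{n+r}\to1 .$$

In the first sequence, the surface $\Sigma_g\setminus P$ is aspherical, and $\mathcal I_g^n$ acts trivially on its $H_0$ and $H_2$. The kernel of the surjection $H_1(\Sigma_g\setminus P)\to H_1(\Sigma_g)$ is spanned by small loops around the points of $P$. The group $\mathcal I_g^n$ acts trivially on this kernel and on $H_1(\Sigma_g)$, so its action on $H_1(\Sigma_g\setminus P)$ is unipotent. Lemma 3 and induction on $n$ now settle the case $r=0$.

The second extension is central, so Lemma 3 applies to it as well and settles the general case. ∎

Akita's second theorem also follows. Let $\mathcal K_g$, $\mathcal K_g^1$ and $\mathcal K_{g,1}$ be the subgroups of the corresponding Torelli groups generated by Dehn twists about separating curves.

**Corollary** ([1, Theorem 2]; see [7] for a sharper result on $\mathcal K_g$). *For $g\ge3$, the spaces $H_*(\mathcal K_g)$ and $H_*(\mathcal K_g^1)$ are infinite dimensional.*

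*Proof.* Johnson [13] proved that $\mathcal I_g/\mathcal K_g$ and $\mathcal I_{g,1}/\mathcal K_{g,1}$ are finitely generated abelian groups for $g\geq3$. The same then holds for $\mathcal I_g^1/\mathcal K_g^1$, which is a quotient of the latter.

Write $(\mathcal I,\mathcal K)$ for $(\mathcal I_g,\mathcal K_g)$ or $(\mathcal I_g^1,\mathcal K_g^1)$. If $H_*(\mathcal K)$ were finite dimensional, every Hochschild–Serre term $H_p(\mathcal I/\mathcal K;H_q(\mathcal K))$ would be finite dimensional. Then every $H_k(\mathcal I)$ would be finite dimensional, contradicting Theorem B(2). ∎
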